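\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage{microtype}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-Rigid Set Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A first-order theory is \emph{rigid} if, up to definable isomorphism, the identity is its only self-interpretation. Using an iterated ultrapower of the universe, \citet{EZ} showed that this property fails for all consistent extensions of $\ZFC$ in the language $\{\in\}$. We give a shorter proof, which needs neither ultrapowers nor the Axiom of Choice. A single Henkin-style recursion along the ordinal definable sets yields an ill-founded class model that satisfies the same sentences as the universe. The theorem therefore holds for $\ZF$ as well, a case that Engler and Zayton left open.
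\end{abstract}

\section{Introduction}

One way to measure how far a theory fixes the meaning of its primitives is to ask how it can be interpreted in itself. \citet{EZ} call a theory \emph{rigid} if this can be done in essentially one way. Their examples include True Arithmetic, so Peano Arithmetic has a rigid completion. Their main negative result (Theorem~5.2 of their paper) is that no consistent extension of $\ZFC$ in the language $\{\in\}$ is rigid.

\medskip\noindent
Their proof, whose construction they credit to Enayat, applies the method of \citet{KS} to the universe. Since there may be no definable non-principal ultrafilter on $\omega$, one linearly orders all enumerations of ultrafilters and forms a finite-support iterated ultrapower along this order. The method depends on choice principles, also in the more economical version of \citet{HKKL}, and Engler and Zayton ask whether $\ZF$ has a consistent rigid extension.

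\medskip\noindent
In this paper, we replace the iterated ultrapower by one transfinite recursion. The resulting proof is shorter, and it works in $\ZF$, so it also answers their question in the negative. The only result we quote in it is the textbook fact that the ordinal definable sets can be definably enumerated.

\medskip\noindent
The ingredients are classical. The recursion is a version of the method of witnesses of \citet{Henkin}. It is known that the completeness theorem can be applied to class-sized theories inside a model with a definable global well-ordering; see, e.g., \citet[\S 3]{Enayat}. We do without such a well-ordering by enumerating only definable relations, and never the objects they relate. The same device underlies Vop\v{e}nka's algebra of ordinal definable sets \citep[Ch.~15]{Jech} and Skolem's definable ultrapower of arithmetic, which is available in $\ZF$, as \citet{KS} point out.

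\section{Rigid Theories}

All theories are in the language $\{\in\}$, and they need not be recursively axiomatizable. Definability is without parameters unless we say otherwise. A \emph{translation} $f$ consists of a domain-formula $\delta_f(x)$ and a formula $f(x\in y)$. It extends to all formulae by leaving identity unchanged, commuting with the connectives, and relativizing the quantifiers to $\delta_f$. It is a \emph{self-interpretation} of $T$ if $T\vdash f(\varphi)$ for all sentences $\varphi$ provable in $T$. The structure that $f$ defines in a model $\M$ is denoted by $\M_f$. These are the one-dimensional interpretations of \citet{EZ}. They also admit higher dimensions, but our counterexample will not need them.

\begin{definition}[Homotopy and Rigidity]
A self-interpretation $f$ of $T$ is homotopic to the identity if some formula defines an isomorphism $\M_f\to\M$ in every $\M\vDash T$. If all self-interpretations of $T$ have this property, $T$ is called rigid.
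\end{definition}

\noindent
We use ordinal definability in the following form \citep{MS}; see also \citet[Ch.~13]{Jech}.

\begin{fact}[Enumeration of the Ordinal Definable Sets]\label{OD}
In $\ZF$ one can define a class function $\xi\mapsto O_\xi$ on the ordinals such that, for each formula $\chi(x,\bar z)$, $\ZF$ proves: if $\bar\gamma$ is a tuple of ordinals and $X$ is the unique set with $\chi(X,\bar\gamma)$, then $X=O_\xi$ for some $\xi$.
\end{fact}

\noindent
Indeed, by Reflection such an $X$ is defined by $\chi(x,\bar\gamma)$ in some $V_\theta$, and one lets $\xi$ code $\theta$, $\bar\gamma$, and the G\"odel number of $\chi$.

\section{Set Theory}

\begin{theorem}[Non-Rigidity of Set Theory]\label{main}
No consistent extension of $\ZF$ in the language $\{\in\}$ is rigid. More precisely, there is a single translation $f$ such that:
\begin{enumerate}
\item[(i)] $\ZF\vdash\varphi\leftrightarrow f(\varphi)$ for every sentence $\varphi$;
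\item[(ii)] in no model $\M\vDash\ZF$ is an isomorphism $\M_f\to\M$ definable, even with parameters.
\end{enumerate}
\end{theorem}

\noindent
The idea is to treat each ordinal $a$ as an unknown ranging over $V_{\omega+a}$, and to impose constraints on the unknowns, any finite number of which can be solved in $V$. We first demand that the unknowns $0,1,2,\dots$ form a descending $\in$-chain. We then go through the ordinal definable relations and demand a witness for each of them whenever we can. The unknowns become the elements of the interpreted model. Since each unknown ranges over a set, every formula can be represented by a set relation, and so no truth predicate is needed. Since we never select solutions, no choice is needed either.

\medskip\noindent
We work in $\ZF$. In particular, ``finite'' and $\omega$ have their internal meaning, while statements about formulae are schemata.

\subsubsection*{The Constraints}

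We write $\bar a b$ for the finite sequence $\bar a$ followed by the entry $b$.

\begin{definition}[Valuations and Constraints]
A valuation is a function $s$, defined on a set of ordinals, with $s(a)\in V_{\omega+a}$ for all $a$ in its domain. For all other ordinals $a$ we put $s(a):=\emptyset$, and we apply $s$ to sequences entrywise.

A constraint is a pair $(\bar a,R)$, where $\bar a$ is a finite sequence of ordinals, its unknowns, and $R$ is a set. A solution of a set $\Delta$ of constraints is a valuation $s$ with $s(\bar a)\in R$ for all $(\bar a,R)\in\Delta$. A class of constraints is finitely solvable if each of its finite subsets has a solution.
\end{definition}

\noindent
We define an increasing sequence of sets $\Gamma_\xi$ of constraints. Let $E$ be the set of two-term sequences $\langle k,l\rangle$ with $k\in l\in\omega$, and put
\[
  \Gamma_0:=\{\,(\langle n+1,n\rangle,E) : n\in\omega\,\}.
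\]
At limit stages we take unions. If $O_\xi$ is a constraint $(\bar a,R)$, let $b:=\rank(\Gamma_\xi\cup\{O_\xi\})$ and put
\[
  \Gamma_{\xi+1}:=\Gamma_\xi\cup\{(\bar a b,R)\}
  \qquad\text{if this set is finitely solvable.}
\]
In all other cases, $\Gamma_{\xi+1}:=\Gamma_\xi$. The point of the choice of $b$ is that $\Gamma_\xi\cup\{O_\xi\}$ is included in the transitive set $V_b$. Thus $b$ exceeds all unknowns in $\bar a$ and in $\Gamma_\xi$, and all entries of sequences in $R$ lie in $V_b$.

\medskip\noindent
The class $\Gamma:=\bigcup_{\xi\in\Ord}\Gamma_\xi$ is definable without parameters, and it is finitely solvable. For the valuation given by $s(n)=m-n$ for $n\leq m$ solves the first $m$ constraints of $\Gamma_0$, successor steps preserve finite solvability by definition, and a finite subset of an increasing union is contained in one of its terms.

\medskip\noindent
For each formula $\varphi(x_1,\dots,x_n)$, we define a formula $\varphi^*$ with ordinal arguments:
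\[
  \varphi^*(\bar a)\;:\leftrightarrow\;
  \text{for some finite }\Delta\subseteq\Gamma,\text{ every solution $s$ of $\Delta$ satisfies }\varphi(s(\bar a)).
\]
By taking the union of the finite sets involved, which again has a solution, we obtain two rules:
\begin{itemize}
\item[(R1)] If $\psi(\bar x)$ follows logically from $\varphi_1(\bar x),\dots,\varphi_k(\bar x)$, where $k\geq 0$, and all $\varphi_i^*(\bar a)$ hold, then $\psi^*(\bar a)$ holds.
\item[(R2)] $\varphi^*(\bar a)$ and $(\neg\varphi)^*(\bar a)$ do not both hold.
\end{itemize}

\begin{lemma}[Witness Lemma]\label{witness}
For each formula $\psi(x_1,\dots,x_n,y)$, $\ZF$ proves: for all ordinals $a_1,\dots,a_n$, either $\psi^*(\bar a,b)$ for some ordinal $b$, or $(\neg\exists y\,\psi)^*(\bar a)$.
\end{lemma}

\begin{proof}
For every valuation $s$, the sequence $s(\bar a)$ lies in the set $P:=\prod_{i=1}^n V_{\omega+a_i}$. By Collection, there is an ordinal $\beta$ such that every $\bar x\in P$ with $\exists y\,\psi(\bar x,y)$ has such a $y$ in $V_\beta$. Put
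\[
  R:=\{\,\bar x y : \bar x\in P\land y\in V_\beta\land\psi(\bar x,y)\,\}.
\]
The pair $(\bar a,R)$ is definable from $a_1,\dots,a_n,\beta$, so by Fact~\ref{OD} it is $O_\xi$ for some $\xi$. Let $b$ be the ordinal used at this stage. If $(\bar a b,R)$ was added, then this constraint alone shows that $\psi^*(\bar a,b)$.

\medskip\noindent
Otherwise, there is a finite $\Delta\subseteq\Gamma_\xi$ such that $\Delta\cup\{(\bar a b,R)\}$ has no solution. Let $s$ be a solution of $\Delta$, and suppose that $\exists y\,\psi(s(\bar a),y)$. Then $s(\bar a)y\in R$ for some $y$. Since $y\in V_b\subseteq V_{\omega+b}$, changing the value of $s$ at $b$ to $y$ gives a valuation. Since $b$ is not among the unknowns in $\bar a$ or in $\Delta$, this valuation solves $\Delta\cup\{(\bar a b,R)\}$, a contradiction. So $\Delta$ shows that $(\neg\exists y\,\psi)^*(\bar a)$.
\end{proof}

\subsubsection*{The Interpretation}

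Write $a=^*b$ and $a\in^*b$ for the starred versions of $x=y$ and $x\in y$. By (R1) and the laws of identity, $=^*$ is an equivalence relation on the ordinals, and every $\varphi^*$ is invariant under it. Let $\hat a$ be the least ordinal equivalent to $a$, and let $D:=\{\hat a:a\in\Ord\}$. Our translation is
\[
  \delta_f(x)\;:=\;x\in D,
  \qquad\qquad
  f(x\in y)\;:=\;x\in^*y.
\]

\begin{lemma}[Truth Lemma]\label{truth}
For each formula $\varphi(x_1,\dots,x_n)$,
\[
  \ZF\vdash\forall a_1,\dots,a_n\in D\;\bigl(f(\varphi)(\bar a)\leftrightarrow\varphi^*(\bar a)\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$, taking $\land$, $\neg$, and $\exists$ as primitive. The case of membership is the definition of $f$. The case of identity holds because $D$ contains just one ordinal from each equivalence class. Conjunction follows from (R1).

\medskip\noindent
For negation, apply Lemma~\ref{witness} to $\varphi$ and a variable $y$ that does not occur in it. This shows that $\varphi^*(\bar a)$ or $(\neg\varphi)^*(\bar a)$ holds, and by (R2) only one of them does.

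\medskip\noindent
For the quantifier, it suffices by the induction hypothesis to show
\[
  (\exists y\,\psi)^*(\bar a)\;\leftrightarrow\;\exists b\in D\;\psi^*(\bar a,b).
\]
The direction from right to left is (R1). If the left side holds, then (R2) excludes the second alternative of Lemma~\ref{witness}. So $\psi^*(\bar a,b)$ for some ordinal $b$, and hence $\psi^*(\bar a,\hat b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\varphi$ is a sentence, then $\varphi^*$ is equivalent to $\varphi$, because every finite subset of $\Gamma$ has a solution. So Lemma~\ref{truth} gives (i).

\medskip\noindent
For (ii), suppose that an isomorphism $h:\M_f\to\M$ is definable in $\M$ with parameters, and reason inside $\M$. For all $n\in\omega$, the constraints of $\Gamma_0$ give $n+1\in^*n$. Hence $\widehat{n+1}\in^*\hat n$, and so $h(\widehat{n+1})\in h(\hat n)$. By Replacement, $\{h(\hat n):n\in\omega\}$ is a set. It is non-empty and has no $\in$-minimal element, which contradicts Foundation.

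\medskip\noindent
Finally, let $T\supseteq\ZF$ be consistent. By (i), $f$ is a self-interpretation of $T$. By (ii), applied to any model of $T$, it is not homotopic to the identity.
\end{proof}

\noindent
\emph{Remark.} The same proof applies if finitely many relation symbols are added to the language and admitted in the schemata of $\ZF$. Fact~\ref{OD} then holds for the larger language, and each new symbol $Q$ is translated by $Q^*$. Over $\ZFC$, the iterated ultrapower has two by-products that we do not claim for our construction: it also handles infinite signatures, and it comes with a definable elementary embedding $j$ of the universe such that $j(\omega)$ has an element $c$ outside $j[\omega]$. The latter cannot be had in $\ZF$. For the sets $X\subseteq\omega$ such that $c$ belongs to $j(X)$ would form a non-principal ultrafilter, and $\ZF$, if consistent, does not prove that there is one on $\omega$ \citep{Feferman}.

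\section{Conclusion}

To refute the rigidity of a set theory, one needs a definable ill-founded model with the same true sentences as the universe, but one does not need to embed the universe into it. Once the embedding is given up, the ordering of ultrafilters, the finite supports, and the iterated products with their coherence properties can all be dropped. Least ordinals take the place of Scott's trick, and Foundation takes the place of the comparison between an isomorphism and the embedding.

\medskip\noindent
The argument relies on both the cumulative hierarchy and Collection. It therefore does not settle the remaining questions of \citet{EZ}, in particular whether Zermelo set theory or $\ZF$ without Power Set has a consistent rigid extension.

\begin{thebibliography}{8}

\bibitem[Enayat(2024)]{Enayat}
Ali Enayat.
\newblock Models of set theory: Extensions and dead-ends.
\newblock arXiv preprint arXiv:2406.14790, 2024.

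\bibitem[Engler and Zayton(2026)]{EZ}
Mirko Engler and Benjamin Zayton.
\newblock Rigid theories.
\newblock arXiv preprint arXiv:2611.16067, 2026.

\bibitem[Feferman(1965)]{Feferman}
Solomon Feferman.
\newblock Some applications of the notions of forcing and generic sets.
\newblock \emph{Fundamenta Mathematicae}, 56:325--345, 1965.

\bibitem[Henkin(1949)]{Henkin}
Leon Henkin.
\newblock The completeness of the first-order functional calculus.
\newblock \emph{The Journal of Symbolic Logic}, 14(3):159--166, 1949.

\bibitem[Herzberg et~al.(2017)Herzberg, Kanovei, Katz, and Lyubetsky]{HKKL}
Frederik~S. Herzberg, Vladimir Kanovei, Mikhail~G. Katz, and Vassily Lyubetsky.
\newblock Minimal axiomatic frameworks for definable hyperreals with transfer.
\newblock arXiv preprint arXiv:1707.00202, 2017.

\bibitem[Jech(2003)]{Jech}
Thomas Jech.
\newblock \emph{Set Theory}.
\newblock Springer, Berlin, 3rd edition, 2003.

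\bibitem[Kanovei and Shelah(2004)]{KS}
Vladimir Kanovei and Saharon Shelah.
\newblock A definable nonstandard model of the reals.
\newblock \emph{The Journal of Symbolic Logic}, 69(1):159--164, 2004.

\bibitem[Myhill and Scott(1971)]{MS}
John Myhill and Dana Scott.
\newblock Ordinal definability.
\newblock In \emph{Axiomatic Set Theory}, volume~13, part~I of \emph{Proceedings of Symposia in Pure Mathematics}, pages 271--278. American Mathematical Society, Providence, 1971.

\end{thebibliography}
\end{document}
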